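# Quantum Kinks without an Ansatz: Mass, Shape and Binding at Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kink of $(1+1)$-dimensional $\phi^4$ theory coupled to $N$ fermion flavors, at large $N$ and with the full Dirac sea. Naculich estimated its energy and size at strong Yukawa coupling using the WKB approximation and a hyperbolic tangent ansatz. We remove both approximations. An exact inequality for the fermion vacuum energy leads to a first-order equation for the kink and to two-sided bounds on its mass at all couplings. When the coupling and the vacuum expectation value are large, we obtain three terms of the mass and the limiting profile, with proven error bounds. We also prove that whenever the Yukawa coupling exceeds its supersymmetric value, $N$ fermions can form a bag that is lighter than a separated kink and anti-kink.

## 1. Introduction

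A soliton coupled to heavy fermions polarizes the Dirac sea. When the Yukawa coupling $g$ is large, the energy of the sea competes with the classical energy and changes the shape of the soliton. With many flavors this is the only quantum effect that survives, so the soliton minimizes a definite, but nonlocal, functional of the scalar field.

For the $\phi^4$ kink, exact solutions are known at two special points. One is the Gross–Neveu limit [1,2]. The other is the supersymmetric coupling, treated by Campbell and Liao with inverse scattering [3]. The vacuum energy of a hyperbolic tangent background is also known [4].

Naculich [5] addressed strong coupling. Extending an idea of Wasson and Koonin [6], he derived a local WKB approximation to the vacuum energy, and he estimated the mass by varying the width of a hyperbolic tangent. He found an energy proportional to $g$ and a size proportional to $1/g$. He also found that $N$ fermions can lower their energy by moving onto a kink and an anti-kink when the vacuum expectation value $v$ is small. Later work on this and related models includes the sea exactly but is numerical [7,8]. For the kink itself, Weigel and Saadatmand [9] obtain upper bounds from a five-parameter trial profile.

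In this paper we minimize over all profiles. Let $y$ be the Yukawa coupling in units of its supersymmetric value, and put $s^2=1/y^2+1/(2\pi v^2)$. Our first result is that the kink mass, in units of $Ngv$, is

$$
M=M_0+\frac{\zeta(3/2)}{2\sqrt2\,\pi}\sqrt s+Bs+O\!\left(s^{3/2}\log\frac1s\right), \tag{1.1}
$$

uniformly as $y$ and $v$ become large in any ratio. Here $M_0$ and $B$ are explicit one-dimensional integrals. We also determine the slope of the kink at every field value to relative accuracy $O(s)$. For $y\gg v\gg 1$, the profile and the leading coefficient of the mass both differ from those of the ansatz.

Our second result concerns fermion stability. For every $y>1$ and every $v$, there is a bag containing $N$ fermions whose energy is strictly less than $2M$. A separated kink/anti-kink pair is therefore never the lowest state of $N$ fermions at strong coupling. The condition $y>1$ cannot be relaxed to $y\ge1$ [3].

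The method starts from the standard reduction of one-dimensional determinants to differential equations [10,11], and ends with Bogomolny's argument [12]. The link between them is a supporting-line inequality for the vacuum energy. It was suggested by two earlier observations: the two-dimensional Yukawa determinant is ferromagnetic in the scalar field [13], and ferromagnetic wall energies are convex in the inverse of the profile [14]. Our proof uses neither result.

We fix notation in sect. 2. In sect. 3 we derive the inequality and estimate the vacuum energy of a slowly varying kink. Sect. 4 applies these results to the quantum kink and to fermion stability, and sect. 5 gives our conclusions.

## 2. Classical Kinks

The Lagrangian is

$$
\mathcal L=\tfrac12(\partial_\mu\phi)^2-\frac{\lambda}{4N}(\phi^2-Nv^2)^2+\sum_{i=1}^N\bar\psi^i\Big(i\gamma^\mu\partial_\mu-\frac{g}{\sqrt N}\phi\Big)\psi^i . \tag{2.1}
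$$

The fermion mass is $m=gv$, and $y=g\sqrt{2/\lambda}$. We set $\sigma=\phi/(\sqrt N v)$, and measure lengths in units of $1/m$ and energies in units of $Nm$. To leading order in $1/N$, a static configuration has energy

$$
E[\sigma]=\int dx\left[\frac{v^2}{2}\sigma'^2+\frac{v^2}{2y^2}(1-\sigma^2)^2\right]+Q[\sigma], \tag{2.2}
$$

where $Q$ is the fermion vacuum energy. We allow any $v>0$ and $0<y\le\infty$. A prime denotes the derivative of a function with respect to its own argument.

By a kink we mean any bounded function with $\sigma'\in L^2$ and $\sigma(\pm\infty)=\pm1$. The kink mass $M$ is the infimum of $E$ over all kinks. If $Q$ is dropped, the minimizer is $\tanh(x/y)$, with energy $4v^2/3y$.

Every kink has one zero mode per flavor, so it can carry fermion number $N/2$ at no cost in energy [15]. There are thus three kinds of state with fermion number $N$:

- Free fermions have energy $1$.
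- A separated kink and anti-kink have energy $2M$.
- A bag is a configuration with $\sigma(\pm\infty)=1$ whose lowest positive Dirac level $\epsilon[\sigma]$ is filled. It has energy $E[\sigma]+\epsilon[\sigma]$.

## 3. Effective Action for Kinks

We first write $Q$ as the effective potential plus a positive remainder. The square of the Dirac Hamiltonian consists of the two operators $H_\pm=-\partial_x^2+\sigma^2\mp\sigma'$. For a Euclidean frequency $\omega>0$, define

$$
\kappa(u)=\sqrt{u^2+\omega^2},\qquad \kappa_1=\kappa(1).
$$

As in ref. [5], the counterterm is chosen to cancel the tadpole. The sum over Dirac eigenvalues then has the standard representation [11]

$$
Q=\frac1\pi\int_0^\infty d\omega\left\{\frac1{2\kappa_1}\int dx\,(\sigma^2-1)-\frac12\sum_\pm\log\det\frac{H_\pm+\omega^2}{-\partial_x^2+\kappa_1^2}\right\}. \tag{3.1}
$$

Each determinant is a Jost function. It equals the limit of $e^{-\kappa_1x}\psi(x)$ as $x\to+\infty$, where $(H_\pm+\omega^2)\psi=0$ and $\psi\sim e^{\kappa_1x}$ at $-\infty$.

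Up to normalization, these two solutions are the components of the positive solution of

$$
\psi_+'=-\sigma\psi_++\omega\psi_-,\qquad \psi_-'=\sigma\psi_-+\omega\psi_+ \tag{3.2}
$$

that decays at $-\infty$. Put $r=\frac\omega2(\psi_-/\psi_+-\psi_+/\psi_-)$. Then

$$
\big(\log\sqrt{\psi_+\psi_-}\,\big)'=\kappa(r),\qquad r'=2\kappa(r)(\sigma-r). \tag{3.3}
$$

In the variable $\operatorname{arsinh}(r/\omega)$, solutions of the second equation approach one another at rate at least $2\omega$. Hence $r$ is its unique bounded solution, and lies above any bounded subsolution. It stays between $\inf\sigma$ and $\sup\sigma$, has the same limits as $\sigma$, and is continuous under bounded, locally uniform convergence of $\sigma$.

By eq. (3.3), the half sum of logarithms in eq. (3.1) is $\int dx\,[\kappa(r)-\kappa_1]$. Moreover $\kappa'(r)(\sigma-r)=\frac12\frac{d}{dx}\log\kappa(r)$ integrates to zero. Therefore

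$$
Q[\sigma]=\int dx\,V(\sigma)+R[\sigma],\qquad R=\frac1\pi\int_0^\infty d\omega\,R_\omega,\qquad R_\omega=\int dx\,D(\sigma,r), \tag{3.4}
$$

where

$$
\begin{aligned}
D(u,r)&=\kappa(u)-\kappa(r)-\kappa'(r)(u-r),\\
V(u)&=\frac1\pi\int_0^\infty d\omega\Big[\kappa_1+\frac{u^2-1}{2\kappa_1}-\kappa(u)\Big]=\frac{1-u^2+u^2\log u^2}{4\pi}.
\end{aligned} \tag{3.5}
$$

Both $D$ and $V$ are nonnegative, the former because $\kappa$ is convex. For configurations that approach the vacua too slowly for eq. (3.1) to apply, we take eq. (3.4) as the definition of $Q$.

We next derive the supporting-line inequality. Let $\tau$ be a nondecreasing kink. Besides its function $r$, introduce the bounded solution $l$ of the reflected equation $l'=2\kappa(l)(l-\tau)$. The differences $a=\tau-r$ and $b=l-\tau$ satisfy

$$
a(x)=\int_{-\infty}^x dx_1\,\tau'(x_1)\,e^{-2\int_{x_1}^x\kappa(r)},\qquad
b(x)=\int_x^\infty dx_1\,\tau'(x_1)\,e^{-2\int_x^{x_1}\kappa(l)} . \tag{3.6}
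$$

Thus $-1\le r\le\tau\le l\le1$ and $r<l$, and both $r$ and $l$ are nondecreasing.

Let $\Lambda_x(u)$ be the straight line that meets the hyperbola $\kappa(u)$ at $u=r(x)$ and $u=l(x)$. Its slope

$$
S(x)=\frac{\kappa(l)-\kappa(r)}{l-r}=\frac{r+l}{\kappa(r)+\kappa(l)}
$$

is nondecreasing in $x$, by convexity. The affine function $\partial_x\Lambda_x$ equals $(\kappa'(r)-S)r'$ at $u=r$ and $(\kappa'(l)-S)l'$ at $u=l$. Its value at $u=\tau$ is therefore

$$
\frac{2ab}{a+b}\big[r+l-S\kappa(r)-S\kappa(l)\big]=0 .
$$

Consequently $P=\Lambda_x(\tau(x))$ obeys

$$
dP/dx=S\,\tau' . \tag{3.7}
$$

It follows that $P$ is a convex function of $u=\tau(x)$, and that each $\Lambda_x$ is a supporting line of $P$. Extend $P$ by $P(u)=\kappa(u)$ for $|u|\ge1$. Then $P\ge\Lambda_x$ on the whole real line.

We define

$$
p(u,\omega)=P(u)-\kappa(u),\qquad p_\tau(u)=\frac1\pi\int_0^\infty d\omega\,p(u,\omega). \tag{3.8}
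$$

For $|u|<1$, linear interpolation gives $p=\frac12ab\,\kappa''(u_*)$ for some $u_*\in[r,l]$. Eq. (3.6) and the Schwarz inequality give $0\le p\le\min(1,\|\tau'\|_2^2/8\omega^2)$. So $p_\tau$ is nonnegative and continuous, and it vanishes for $|u|\ge1$.

For $|\rho|<1$, let $\Sigma(\rho)$ be the slope of the chord whose left end is at $\rho$. For $|\rho|\ge1$, let $\Sigma(\rho)=\kappa'(\rho)$. In both cases $\kappa(\rho)+\Sigma(\rho)(u-\rho)\le P(u)$ for all $u$.

Now take any kink $\sigma$, monotone or not, and apply this with $u=\sigma(x)$ and $\rho=r_\sigma(x)$. By eq. (3.3),

$$
D(\sigma,r_\sigma)+p(\sigma,\omega)\ \ge\ \big[\Sigma(r_\sigma)-\kappa'(r_\sigma)\big](\sigma-r_\sigma)=\frac{d}{dx}\Phi(r_\sigma),\qquad \Phi'=\frac{\Sigma-\kappa'}{2\kappa}. \tag{3.9}
$$

Equality holds when $\sigma=\tau$. The integral of the right side is $\Phi(1)-\Phi(-1)$, whatever $\sigma$ is. This quantity is at most $\min(2,1/\omega)\operatorname{arsinh}(1/\omega)$, which is integrable in $\omega$. We conclude that, for every kink $\sigma$ and every nondecreasing kink $\tau$,

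$$
R[\sigma]+\int dx\,p_\tau(\sigma)\ \ge\ R[\tau]+\int dx\,p_\tau(\tau), \tag{3.10}
$$

and the right side is finite.

Three consequences will be needed. First, describe a strictly increasing kink by its slope function $h_\tau$, defined by $\tau'=h_\tau(\tau)$. For two such kinks, eq. (3.10) reads

$$
R[\sigma]-R[\tau]\ \ge\ \int_{-1}^1du\,p_\tau(u)\Big(\frac1{h_\tau}-\frac1{h_\sigma}\Big). \tag{3.11}
$$

In particular, $R$ increases with the slope function.

Second, $p_\tau$ also increases with the slope function. Suppose that $0\le\sigma'\le h_\tau(\sigma)$, and regard $r_\tau$ as a function of $u$. Then $r_\tau(\sigma(x))$ is a subsolution of eq. (3.3), so $r_\sigma\ge r_\tau$ at equal field values. Similarly $l_\sigma\le l_\tau$. The chords are nested, and so $p_\sigma\le p_\tau$.

Third, take $\tau=\tanh x$. Then $a=(1-u^2)/2(\kappa_1-u)$ and $b=(1-u^2)/2(\kappa_1+u)$, which give $P=\kappa_1+(u^2-1)/2\kappa_1$. Hence $p_\tau=V$ on $[-1,1]$. Since $Q[\tanh x]=1/\pi$ [1,4], eq. (3.10) gives

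$$
Q[\sigma]\ge1/\pi\qquad\text{for every kink.} \tag{3.12}
$$

This is the value at the familiar Gross–Neveu kink. Ref. [5] obtained the bound within the tanh family.

We now estimate $p_\tau$ for a slowly varying kink. Let $\tau$ be odd, with slope function $h$. Assume that $h$ is nonincreasing on $[0,1]$, with $h(0)=s$, $h(1)=0$ and $|h'|\le3s$, and that $s$ is small. From here to eq. (4.8), $C$ and $C_1$ denote absolute constants. By symmetry we may take $u=\tau(x)\ge0$, and we abbreviate $\kappa=\kappa(u)$.

For $t\ge0$ we have $\tau'(x+t)\le h$ and $\kappa(l(x+t))\ge\kappa$. Eq. (3.6) then gives $b\le h/2\kappa$. Using instead $\kappa(l)\ge\tau$ and $\tau'\le s$, it gives $b\le\int_u^\infty du_1\,e^{-(u_1^2-u^2)/s}\le\sqrt s$.

In the other direction, $\tau'(x+t)\ge he^{-3st}$ and $\kappa(l(x+t))\le\kappa+st+s/2u$. With $e^{-z}\ge1-z$, we obtain

$$
\frac h{2\kappa}\Big(1-\frac{3s}{u^2}\Big)\le b\le\min\Big(\frac h{2\kappa},\sqrt s\Big). \tag{3.13}
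$$

Eq. (3.7) says that $\partial_up=S-\kappa'(u)$. Eliminating $S$ by means of $P=\kappa(l)-Sb$ gives a linear equation,

$$
\frac{dp}{dx}=\frac hb\,\big[D(l,u)-p\big]. \tag{3.14}
$$

At $u=0$ the chord is horizontal, so $p=D(l,0)$ there. Put $q=\omega^2h^2/8\kappa^5$. Taylor's theorem and eq. (3.13) give

$$
(1-Cs/u^2)\,q\le D(l,u)\le\min(q,\sqrt s).
$$

By eq. (3.14), $p$ is a running average of $D(l,u)$. Hence $p\le\min(\sqrt s,\,s^2/8\omega^3)$, and $p_\tau\le Cs$.

To improve this away from the core, note that $|d\log q/dx|\le11s/u$ and $h/b\ge2u$. Therefore $\Delta=|p-q|$ satisfies

$$
\frac{d\Delta}{dx}\le-\frac hb\Big(\Delta-\frac{C_1s}{u^2}\,q\Big).
$$

Consider $Y=2C_1sq/u^2+c(\omega)h^2/u^4$, with $c(\omega)\ge0$. For $u\ge u_0=4\sqrt s$ we have $|d\log Y/dx|\le13s/u\le h/2b$, so $Y$ satisfies the opposite differential inequality. Choosing $c(\omega)=\Delta(u_0)u_0^4/h(u_0)^2$, we get $\Delta\le Y$ for all $u\ge u_0$.

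Since $h(u_0)\ge s/2$, the bound $p_\tau\le Cs$ gives $\int c\,d\omega\le Cs$. Also $\frac1\pi\int q\,d\omega=h^2/24\pi u^2$. Combining the regions $u\le u_0$ and $u\ge u_0$, we find

$$
p_\tau\le\frac{Ch^2}{u^2+s},\qquad
\left|p_\tau-\frac{h^2}{24\pi u^2}\right|\le\frac{Csh^2}{u^2(u^2+s)} . \tag{3.15}
$$

The term $h^2/24\pi u^2$ is the two-derivative term of the gradient expansion. Its divergence is cut off at $|u|\sim\sqrt s$.

We will compare $\tau$ with the solvable background $\tanh sx$. For this background $H_\pm$ are Pöschl–Teller operators with index $j=1/s$ and $j=1/s-1$. Their Jost functions are $\Gamma(z)\Gamma(z+1)/\Gamma(z-j)\Gamma(z+j+1)$, with $z=\kappa_1/s$. Write

$$
\tfrac12\log\big[\Gamma(z)\Gamma(z+1)\big]=z\log z-z+\tfrac12\log2\pi+\mu(z),\qquad
\mu(z)=2\int_0^\infty dt\,\frac{\arctan(t/z)}{e^{2\pi t}-1},
$$

which is Binet's formula. In the half sum of log determinants, the elementary terms add up to

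$$
\frac1s\big[2\kappa_1\log\kappa_1-(\kappa_1+1)\log(\kappa_1+1)-(\kappa_1-1)\log(\kappa_1-1)\big]=\int dx\,[\kappa(\tanh sx)-\kappa_1].
$$

The remaining terms give

$$
R[\tanh sx]=\frac1\pi\int_0^\infty d\omega\left[\mu\Big(\frac{\kappa_1-1}s\Big)+\mu\Big(\frac{\kappa_1+1}s\Big)-2\mu\Big(\frac{\kappa_1}s\Big)\right]. \tag{3.16}
$$

To expand this, add and subtract $\mu(\omega^2/2s)$. Binet's integral gives

$$
\frac1\pi\int_0^\infty d\omega\,\mu(\omega^2/2s)=c_0\sqrt s,\qquad c_0=\frac{\zeta(3/2)}{2\sqrt2\,\pi}\approx0.294 .
$$

In the other four terms write $\mu(z)=1/12z+\nu(z)$. The $1/12z$ pieces contribute

$$
\frac s{6\pi}\int_0^\infty d\omega\Big(\frac1{\kappa_1+1}-\frac1{\kappa_1}\Big)=-\frac s{6\pi}.
$$

Binet's integral also gives $|\nu|\le Cz^{-3}$ and $|\nu'|\le C\min(z^{-2},z^{-4})$. For $\omega\le1$ we have $|\kappa_1-1-\omega^2/2|\le\omega^4/8$, so $\nu((\kappa_1-1)/s)-\nu(\omega^2/2s)$ is at most $C\min(s,s^3/\omega^4)$ in size. All other $\nu$ terms integrate to $O(s^3)$. Hence

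$$
R[\tanh sx]=c_0\sqrt s-\frac s{6\pi}+O(s^{3/2}). \tag{3.17}
$$

The constant $c_0$ agrees with the one that ref. [5] found for this background as an asymptotic series.

Finally, let $h=sf$ satisfy the assumptions above, together with

$$
\frac{1-u^2}{\sqrt2}\le f\le1-u^2,\qquad 1-u^2-f\le Cu^2\big(1+\big|\log|u|\big|\big). \tag{3.18}
$$

Let $\tau_t$ have slope function $h_t=(1-t)s(1-u^2)+th$, for $0\le t\le1$. Eq. (3.15) holds for every $\tau_t$.

Apply eq. (3.11) in both directions to $\tau_t$ and $\tau_{t'}$. This places $R[\tau_{t'}]-R[\tau_t]$ between the two integrals

$$
(t'-t)\int_{-1}^1du\,\frac{p_{\tau_\alpha}\,(h_1-h_0)}{h_th_{t'}},\qquad \alpha=t,\ t' .
$$

The ratio $h_t/h_{t'}$ tends to $1$ uniformly as $t'-t\to0$. Summing over a fine partition of $[0,1]$ and using eq. (3.15), we get

$$
\left|R[\tau]-R[\tanh sx]-\int_{-1}^1du\,\frac{h_1-h_0}{24\pi u^2}\right|\le Cs^2\int_0^1du\,\frac{1+|\log u|}{u^2+s}.
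$$

With eq. (3.17), this gives

$$
R[\tau]=c_0\sqrt s+Bs+O\!\Big(s^{3/2}\log\frac1s\Big),\qquad
B=-\frac1{24\pi}\left[2+\int_{-1}^1du\,\frac{1-f(u)}{u^2}\right]. \tag{3.19}
$$

## 4. Quantum Kinks

Define the full effective potential $W$ and the associated slope function $h$ by

$$
W(u)=\frac{v^2}{2y^2}(1-u^2)^2+V(u),\qquad h(u)=\frac{\sqrt{2W(u)}}v=s\,f(u). \tag{4.1}
$$

Here

$$
s^2=\frac1{y^2}+\frac1{2\pi v^2},\qquad \theta=\frac1{2\pi v^2s^2},\qquad
f^2=(1-\theta)(1-u^2)^2+\theta\,(1-u^2+u^2\log u^2), \tag{4.2}
$$

with $0<\theta\le1$. On $[-1,1]$ one has $\frac12(1-u^2)^2\le1-u^2+u^2\log u^2\le(1-u^2)^2$ and $|(f^2)'|\le4(1-u^2)$. It follows that $f$ obeys eq. (3.18) and $|f'|\le3$, uniformly in $\theta$. Clearly $f$ decreases on $[0,1]$.

From now on, $\tau$ is the odd kink with $\tau'=h(\tau)$. Since $R\ge0$, Bogomolny's argument gives

$$
E[\sigma]\ge M_0+R[\sigma],\qquad M_0=v^2s\int_{-1}^1f\,du,
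$$

for every kink, with equality for $\sigma=\tau$.

We will need a minimizer and its field equation. First minimize $E$ over nondecreasing kinks with $\sigma(0)=0$. A minimizing sequence has $\sigma'$ bounded in $L^2$, so a subsequence converges locally uniformly to a nondecreasing function $K$. The gradient term is weakly lower semicontinuous, and Fatou's lemma applies to $W$ and $D$. Finiteness of $\int W(K)\,dx$ forces $K(\pm\infty)=\pm1$. So $K$ is a minimizer in this class.

Let $K_t$ be obtained from $K$ by the stretching $dx\to(1+t\,w(x))\,dx$, where $w$ is bounded with compact support. Eq. (3.10), with $K_t$ as the monotone kink, gives $R[K_t]-R[K]\le-t\int dx\,w\,p_{K_t}(K)$. Therefore

$$
0\le E[K_t]-E[K]\le t\int dx\,w\Big[W(K)-\frac{v^2}2K'^2-p_{K_t}(K)\Big]+O(t^2).
$$

As $t\to0$, $p_{K_t}\to p_K$ by dominated convergence. Since $t$ can have either sign,

$$
\frac{v^2}2K'^2=W(K)-p_K(K). \tag{4.3}
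$$

In particular $K$ is continuously differentiable, and $U=W-p_K$ is nonnegative.

For an arbitrary kink, eq. (3.10) now gives

$$
E[\sigma]\ge\frac12\int dx\,\Big(v\sigma'-\sqrt{2U(\sigma)}\Big)^2+v\int_{-1}^1du\,\sqrt{2U}+R[K]+\int dx\,p_K(K). \tag{4.4}
$$

The last three terms add up to $E[K]$. Thus $M=E[K]$, and every minimizer satisfies $\sigma'=k(\sigma)$, where $k=\sqrt{2U}/v\le h$.

Bounds valid at all couplings follow at once. We use eq. (3.12), the trial functions $\tau$ and $\tanh x$, and the monotonicity of $R$ together with $h\le s(1-u^2)$:

$$
\max\Big\{M_0,\ \frac1\pi+\frac{4v^2}{3y}\Big\}\le M\le\min\Big\{M_0+R[\tanh sx],\ \frac1\pi+\frac{2v^2}3\Big(1+\frac1{y^2}\Big)\Big\}. \tag{4.5}
$$

At $y=1$ the bounds coincide and reproduce the mass found in ref. [3].

The size of the kink is bounded as well. Define $x_K=\frac34\int(1-K^2)^2dx$, which equals $x_0$ for $\tanh(x/x_0)$. The Schwarz inequality gives $\int K'^2dx\ge4/3x_K$. From $E[K]\le E[\tanh x]$ and eq. (3.12) we then get $1/x_K+x_K/y^2\le1+1/y^2$. Also $V\ge(1-u^2)^2/8\pi$ on $[-1,1]$, so $x_K\le6\pi M$. For all $y\ge1$ these imply

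$$
1\le x_K\le6+8\pi v^2 .
$$

Thus at fixed $v$ the energy scales as $g$ and the size as $1/g$, as ref. [5] argued.

When $s\le1$ there is a pointwise statement. In that case $k\le1-u^2$, so $p_K\le p_{\tanh x}=V$. Eq. (4.3) then gives $k\ge(1-u^2)/y$. Hence $\tanh(x/y)\le K(x)\le\tanh sx$ for $x\ge0$.

We now let $s$ be small. Since $k\le h$, we have $p_K\le p_\tau$. Eqs. (4.3) and (3.15), together with $v^{-2}\le2\pi s^2$, give

$$
1-\frac{Cs^2}{u^2+s}\ \le\ \frac{k(u)}{h(u)}\ \le\ 1 . \tag{4.6}
$$

This fixes the slope of the quantum kink to relative accuracy $O(s)$ at every field value. In particular $K'(0)=s+O(s^2)$, and $K$ is strictly increasing.

For the mass, we have $M_0+R[K]\le M\le M_0+R[\tau]$. By eqs. (3.11), (3.15) and (4.6),

$$
R[\tau]-R[K]\le\int_{-1}^1du\,p_\tau\Big(\frac1k-\frac1h\Big)\le Cs^3\int_{-1}^1\frac{du}{(u^2+s)^2}\le Cs^{3/2}.
$$

Inserting eq. (3.19), we arrive at our first main result:

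$$
\boxed{\ M=v^2s\int_{-1}^1f\,du+\frac{\zeta(3/2)}{2\sqrt2\,\pi}\sqrt s-\frac s{24\pi}\left[2+\int_{-1}^1\frac{1-f}{u^2}\,du\right]+O\!\Big(s^{3/2}\log\frac1s\Big)\ } \tag{4.7}
$$

with $s$ and $f$ given by eq. (4.2). The error is uniform in $y/v$. It tends to zero even though the mass itself diverges.

At infinite Yukawa coupling, $\theta=1$ and $s=1/\sqrt{2\pi}\,v$. To three decimals, eq. (4.7) becomes

$$
M\simeq0.474\,v+0.186\,v^{-1/2}-0.029\,v^{-1}. \tag{4.8}
$$

The ansatz of ref. [5] gives $(4/\pi-\pi/3)^{1/2}v\approx0.475\,v$. This coefficient is close, but it is strictly too large, because $f$ is not proportional to $1-u^2$.

The difference in shape is greater. The true central slope is $1/(2.51v)$, against $1/(2.80v)$ for the ansatz. The true tails decay at the rate $0.56/v$, against $0.71/v$.

We turn to fermion stability, for any $y>1$ and any $v>0$. Constants may now depend on $y$ and $v$. We will glue $K$ to its mirror image and show that the attraction between the scalar tails outweighs the splitting of the zero modes. The splitting decays as $e^{-2X}$, where $2X$ is the separation, so the first step is to show that the tail of $K$ decays more slowly than this.

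For $t\le0$, let $\xi(t)$ be the first point at which $K=e^t-1$. This function is increasing, and $K'(\xi)=e^t/\xi'(t)$ for almost every $t$. On $[-1,1]$ we have $\kappa\le\kappa_1$ and $\kappa''\ge\omega^2/\kappa_1^3$. We use these bounds in eqs. (3.6) and (3.8), and divide eq. (4.3) by $e^{2t}$. For any $A>0$ and almost every $t\le-A$, the result is

$$
\frac{v^2}{2\xi'(t)^2}+\frac1{2\pi}\int_0^\infty\frac{\omega^2d\omega}{\kappa_1^3}\int_0^A d\alpha\int_0^A d\beta\;e^{\beta-\alpha}\,e^{-2\kappa_1[\xi(t+\beta)-\xi(t-\alpha)]}\ \le\ e^{-2t}\,W(e^t-1). \tag{4.9}
$$

The right side tends to $2v^2/y^2+1/2\pi$ as $t\to-\infty$.

Suppose that $\limsup_{T\to\infty}|\xi(-T)|/T\le\frac12$, and average eq. (4.9) over $-T\le t\le-A$. As $T\to\infty$, the mean of $\xi'$ is at most $\frac12+o(1)$. The mean of $\xi(t+\beta)-\xi(t-\alpha)$ is at most $\frac12(\alpha+\beta)+o(1)$. Both terms on the left are convex decreasing functions of these quantities, so Jensen's inequality applies. Letting $T\to\infty$ and then $A\to\infty$, we obtain

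$$
2v^2+\frac1{2\pi}\int_0^\infty\frac{d\omega}{\kappa_1^3}\,\frac{\omega^2}{\kappa_1^2-1}=2v^2+\frac1{2\pi}\ \le\ \frac{2v^2}{y^2}+\frac1{2\pi}.
$$

This is false for $y>1$. Hence there are a constant $\gamma<2$ and a sequence $X\to\infty$ along which

$$
\delta\equiv1+K(-X)\ge e^{-\gamma X}. \tag{4.10}
$$

Cut $K$ at $-X$ and reflect each piece, to form

$$
\sigma_X(x)=K(|x|-X),\qquad \chi_X(x)=K(-|x|-X).
$$

The first is a bag. The second is a bump of height $\delta$ on the vacuum $-1$.

Their energies are related exactly. Let $\psi$ be the solution of eq. (3.2) used above, in the background $K$. Let $\tilde\psi$ be the positive solution that decays at $+\infty$ when the signs of both right sides are reversed. It defines $l$ in the same way that $\psi$ defines $r$. The scalar product $\psi\cdot\tilde\psi$ is constant, while

$$
(\log|\psi|)'=\kappa(K)-D(K,r),\qquad(\log|\tilde\psi|)'=-\kappa(K)+D(K,l).
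$$

The angle $\vartheta$ between the two vectors therefore obeys $(\log\cos\vartheta)'=D(K,r)-D(K,l)$, and it vanishes at infinity. So for any $x$,

$$
R_\omega[K]=\int_{-\infty}^xD(K,r)+\int_x^\infty D(K,l)-\log\cos\vartheta(x).
$$

The same identity holds for $\sigma_X$ and $\chi_X$, with $\vartheta(0)=0$ by symmetry. The local terms of the energy simply add. Hence

$$
E[\sigma_X]+E[\chi_X]=2M-\frac1\pi\int_0^\infty d\omega\,\log\big(1+\tan^2\vartheta(-X)\big). \tag{4.11}
$$

The sign of the last term is an instance of the familiar attraction between mirror images [16]. Here we need its size.

Let $G_\pm=(H_\pm+\omega^2)^{-1}$ in the background $K$. Forming the Green functions from $\psi$ and $\tilde\psi$ gives $G_\pm(x,x)=\psi_\pm\tilde\psi_\mp/(\omega\,\psi\cdot\tilde\psi)$. Therefore

$$
\tan\vartheta=\omega\,(G_+-G_-)(x,x)=\omega\int_0^\infty dT\,e^{-\omega^2T}\big(e^{-TH_+}-e^{-TH_-}\big)(x,x). \tag{4.12}
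$$

The difference of heat kernels is nonnegative by the Feynman–Kac formula, because $K'\ge0$.

Let $n(x)\propto\exp(-2\int_0^xK)$ be the normalized density of the zero mode of $H_+$, and put $\eta=n(-X)$. Since $K(-\infty)=-1$, we have $\eta=e^{-(2+o(1))X}$. At $x=-X$, the heat kernel of $H_+$ is at least $\eta$.

The potential of $H_-$ is nonnegative and tends to $1$, so the bottom $\lambda_0$ of its spectrum is positive. Its heat kernel on the diagonal is then at most $e^{-\lambda_0(T-1)}$ for $T\ge1$. In eq. (4.12), keep only $T\ge T_1=1+\lambda_0^{-1}\log(1/\eta)$. This gives

$$
\tan\vartheta(-X)\ge\frac\eta\omega\,\frac{\lambda_0e^{-\omega^2T_1}}{\lambda_0+\omega^2}\ge\frac\eta\omega\,(1-\omega^2T_2),\qquad T_2=T_1+\frac1{\lambda_0}.
$$

For $\omega^2\le1/T_2$ it follows that $1+\tan^2\vartheta\ge(1+\eta^2/\omega^2)(1-2\eta^2T_2)$. We discard the higher frequencies and use $\int_0^\infty\log(1+\eta^2/\omega^2)\,d\omega=\pi\eta$. For large $X$, we obtain

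$$
\frac1\pi\int_0^\infty d\omega\,\log(1+\tan^2\vartheta)\ge\eta-2\eta^2\sqrt{T_2}. \tag{4.13}
$$

This gain cancels the energy of the valence level to leading order. Indeed $\epsilon[\sigma_X]^2$ is the minimum of $\|F'+\sigma_XF\|_2^2/\|F\|_2^2$. Put $F_0=\exp(-\int_0^x\sigma_X)$ and $I=\int_0^\infty F_0^2$. Since $\sigma_X$ is even, $\int_{-\infty}^0F_0^{-2}=I$ as well. Choose

$$
F=F_0\quad(x\ge0),\qquad F=\frac{F_0}I\int_{-\infty}^xF_0^{-2}\quad(x\le0).
$$

Then $\|F'+\sigma_XF\|_2^2=1/I$ and $\|F\|_2^2\ge I$. Moreover $I=\eta^{-1}\big(1-\int_{-\infty}^{-X}n\big)$, and $\int_{-\infty}^{-X}n\le\eta$ once $K(-X)\le-\frac12$. Hence

$$
\epsilon[\sigma_X]\le\frac1I\le\frac\eta{1-\eta}. \tag{4.14}
$$

Finally, $R\ge0$ and Bogomolny's argument give $E[\chi_X]\ge2v^2\int_{-1}^{-1+\delta}h\,du\ge v^2s\,\delta^2/\sqrt2$. Combining this with eqs. (4.11), (4.13) and (4.14), we have

$$
E[\sigma_X]+\epsilon[\sigma_X]\le2M-\frac{v^2s}{\sqrt2}\,\delta^2+C\eta^2\sqrt{\log(1/\eta)} .
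$$

Along the sequence (4.10), $\delta^2\ge e^{-2\gamma X}$ with $\gamma<2$. The last term is only $e^{-(4+o(1))X}$. For large $X$ in this sequence we therefore obtain our second main result:

$$
\boxed{\ E[\sigma_X]+\epsilon[\sigma_X]<2M\qquad\text{for every }y>1\text{ and }v>0.\ } \tag{4.15}
$$

At $y=1$, by contrast, Campbell and Liao found that the separated pair is the favored state when $v^2<1/4\pi$ [3,5]. For small $v$ and $y>1$ the pair still lies below $N$ free fermions, by eq. (4.5). Eq. (4.15) shows that a bag lies lower still.

## 5. Conclusions

We have determined the large-$N$ quantum kink without approximating the Dirac spectrum or restricting the profile. The inequality (3.10) bounds the nonlocal vacuum energy from below by a local functional that is exact on any chosen monotone kink. Bogomolny's argument then applies to the quantum problem.

When $y$ and $v$ are large, eqs. (4.6) and (4.7) give the shape and mass with controlled errors. The leading correction to the effective potential approximation comes from the region $|\sigma|\lesssim\sqrt s$, where the gradient expansion fails. It depends only on the central slope, with coefficient $\zeta(3/2)/2\sqrt2\,\pi$. The next correction is the finite part of the two-derivative term.

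We have also shown that the splitting of $N$ fermions between a distant kink and anti-kink, which occurs at the supersymmetric coupling for small $v$, does not give the lowest state at any larger coupling. For $y>1$ the scalar tail has a longer range than the zero-mode overlap, and it binds the pair.

All of these statements concern the static energy at leading order in $1/N$. For $v\lesssim1$ we have the bounds (4.5) in place of an expansion. We have not computed the binding energy of the bag, and we have not decided whether the separated pair can be the lowest state when $y<1$.

## References

1. R. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D12 (1975) 2443.
2. J. Feinberg, "All about the static fermion bags in the Gross–Neveu model," hep-th/0305240.
3. D. Campbell and Y.-T. Liao, Phys. Rev. D14 (1976) 2093.
4. S.-J. Chang and T.-M. Yan, Phys. Rev. D12 (1975) 3225.
5. S. G. Naculich, "Quantum kinks: solitons at strong coupling," Phys. Rev. D46 (1992) 5487, hep-th/9207074.
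6. D. Wasson and S. Koonin, Phys. Rev. D43 (1991) 3400.
7. I. W. Stewart and P. G. Blunden, "Quantum solitons at strong coupling," hep-ph/9610338.
8. E. Farhi, N. Graham, R. L. Jaffe and H. Weigel, Nucl. Phys. B585 (2000) 443, hep-th/0003144.
9. H. Weigel and D. Saadatmand, "Variational approach to excited fermions on kinks," arXiv:2311.14437; D. Saadatmand and H. Weigel, arXiv:2212.02790.
10. I. M. Gel'fand and A. M. Yaglom, J. Math. Phys. 1 (1960) 48. For Riccati formulations see P. Virtanen, arXiv:1904.02388.
11. N. Graham, M. Quandt and H. Weigel, *Spectral Methods in Quantum Field Theory*, Lecture Notes in Physics 777 (Springer, 2009).
12. E. B. Bogomolny, Sov. J. Nucl. Phys. 24 (1976) 449.
13. G. Battle and L. Rosen, J. Stat. Phys. 22 (1980) 123.
14. G. Alberti and G. Bellettini, Math. Ann. 310 (1998) 527.
15. R. Jackiw and C. Rebbi, Phys. Rev. D13 (1976) 3398.
16. O. Kenneth and I. Klich, Phys. Rev. Lett. 97 (2006) 160401.
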